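\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{jthm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\wt}{\widetilde}

\title[Quadratic differentials with isolated singularities]{Measured foliations and quadratic differentials with arbitrary isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Hubbard--Masur theorem for quadratic differentials of infinite area on an arbitrary hyperbolic Riemann surface with punctures. Singularities are prescribed at a finite or infinite set of punctures, and may be poles of any order or essential singularities. A measured foliation that has these singularities, has finite Dirichlet integral away from them, and has no closed leaf around any other puncture is realized by a unique holomorphic quadratic differential. The differential satisfies an estimate that is independent of the surface. In particular, compatible complex residues can be prescribed at infinitely many double poles, with finite area outside the cusps, exactly when they are square-summable. This extends the theorems of Gupta and Wolf for finitely many poles on a compact surface. The proof rests on a Hardy inequality for the distance between two equivariant maps to a real tree.
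\end{abstract}

\maketitle

\section{Introduction}

The horizontal trajectories of a holomorphic quadratic differential form a measured foliation. On a closed Riemann surface, Hubbard and Masur (\cite{HM}) showed that every measured foliation arises, up to equivalence, from exactly one differential. Their theorem has been extended in two directions.

The first allows poles, and hence infinite area, but keeps the surface compact. After the work of Strebel (\cite{Str}) and Liu (\cite{Liu}) on closed trajectories, Gupta and Wolf treated general foliations with finitely many poles, of order two in \cite{GW1} and of higher order in \cite{GW2}. The second allows any hyperbolic surface, but keeps the area finite: \v{S}ari\'c (\cite{Sar1}, \cite{Sar2}) proved that integrable differentials correspond to classes of proper partial measured foliations of finite Dirichlet integral (see also \cite{SS} for pairs of foliations). In this article the surface is arbitrary \emph{and} the area is infinite. There may be infinitely many singularities, and they need not be poles.

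Let $X=\HH/\Gamma$ be a hyperbolic Riemann surface, and let $P$ be a non-empty set of punctures of $X$. Each $p\in P$ has a cusp coordinate $\tau=x+iy\in\HH$, in which the corresponding parabolic subgroup is generated by $\tau\mapsto\tau+1$. Fix $h>1$ and set
\[
U_p=\{y>h\}/\ZZ,\qquad V_p=\{y>h+1\}/\ZZ,\qquad A_p=U_p\setminus V_p .
\]
The $U_p$ are a locally finite family of punctured disks in $X$ with disjoint closures. We write
\[
X_0=X\setminus\bigcup_{p\in P}V_p .
\]

A measured foliation $F$ on $X$ is given locally by a closed $1$-form $\pm\omega_F$. The leaf space of its lift to $\HH$ is an $\RR$-tree $T_F$, with an equivariant collapsing map $u_F:\HH\to T_F$ (see \S2.1). For the horizontal foliation $F(q)$ of a differential $q$ we write $\omega_q$, $T_q$ and $u_q$.

\begin{defn}[Realization]\label{real}
A holomorphic quadratic differential $q$ on $X$ \emph{realizes} $F$ if there is a $\Gamma$-equivariant isometry $\iota$ of $T_q$ onto $T_F$ such that the function $d(\iota\circ u_q,u_F)$ on $X$ is a Dirichlet potential, that is, a limit of compactly supported functions in the Dirichlet norm (see \S2.3).
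\end{defn}

The isometry ensures that $F(q)$ and $F$ give the same transverse measure to every homotopy class of closed curves. The condition on the distance is a boundary condition at infinity. When $X$ has no Green's function, it says only that the distance has finite Dirichlet integral.

Our main result is:

\begin{thm}\label{main}
Let $X$ be a hyperbolic Riemann surface and $P$ a non-empty set of punctures, finite or infinite. For each $p\in P$ let $\psi_p\not\equiv0$ be a holomorphic quadratic differential on $U_p$, with an arbitrary singularity at $p$. Let $F$ be a measured foliation on $X$ such that
\begin{enumerate}
\item $F=F(\psi_p)$ on $U_p$ for each $p\in P$,
\item $D:=\int_{X_0}|\omega_F|^2<\infty$, and
\item no closed leaf of $F$ bounds a punctured disk about a puncture outside $P$.
\end{enumerate}
Then there is a unique holomorphic quadratic differential $q$ on $X$ that realizes $F$. It satisfies
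\begin{equation}\label{est}
\int_{X_0}|q|+\sum_{p\in P}\int_{U_p}\min_{\pm}\big|\sqrt q\pm\sqrt{\psi_p}\,\big|^2\le C\,D,
\end{equation}
where $C$ depends only on $h$.
\end{thm}

Two special cases show how this compares with the earlier results. On a surface of finite type, no growth condition is needed at all.

\begin{cor}\label{finite}
Let $X$ be the complement of a finite non-empty set $P$ in a closed Riemann surface, with $\chi(X)<0$. Let $F$ be a measured foliation on $X$ that equals $F(\psi_p)$ near each $p\in P$, where $\psi_p\not\equiv0$ has an arbitrary isolated singularity at $p$. Then there is a unique holomorphic quadratic differential $q$ on $X$ admitting an equivariant isometry $\iota$ of $T_q$ onto $T_F$ with $d(\iota\circ u_q,u_F)$ bounded. Moreover,
\begin{itemize}
\item if $\psi_p$ has a pole of order at least two, then $\sqrt q$ and $\sqrt{\psi_p}$ have the same principal part, up to sign, and
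\item if $\psi_p$ has an essential singularity, then so does $q$.
\end{itemize}
Consequently, a diffeomorphism $f:X\to X'$ that is conformal near the punctures induces a bijection from the set of \emph{all} non-zero holomorphic quadratic differentials on $X'$ to that on $X$. It sends $q'$ to the differential realizing $f^*F(q')$.
\end{cor}

The second case is that of double poles. At such a pole $q=(a^2z^{-2}+\cdots)\,dz^2$, and as in \cite{GW1} we call $\pm a$ the \emph{residue}. We say that $F$ has \emph{centers} at $P$ if on each $U_p$ either $\omega_F=\lambda_p\,dx$ or $\omega_F=\lambda_p\,dy$, with $\lambda_p>0$. A number $a_p\in\CC^*$ is \emph{compatible} with $F$ if $2\pi\Re a_p$ is the transverse measure around $p$. This measure is $\lambda_p$ in the first case and $0$ in the second.

\begin{cor}\label{double}
Let $X$ and $P$ be as in Theorem \ref{main}. Let $F$ have centers at $P$ and satisfy (2) and (3), and let $(a_p)_{p\in P}$ be compatible with $F$. Then there is a holomorphic quadratic differential $q$ on $X$ with
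\begin{itemize}
\item a double pole of residue $\pm a_p$ at each $p\in P$,
\item finite area on $X_0$, and
\item a leaf space equivariantly isometric to $T_F$,
\end{itemize}
if and only if $\sum_p|a_p|^2<\infty$. If $X$ has no Green's function, then $q$ is unique.
\end{cor}

\textit{Remarks.} (i) For $X$ of finite type, Corollary \ref{double} gives the main theorem of \cite{GW1}. For meromorphic $\psi_p$, Corollary \ref{finite} is a form of the theorem of \cite{GW2}, with compatibility expressed by the equality $F=F(\psi_p)$ near $p$. To our knowledge, the cases of essential singularities, of infinitely many poles, and of poles on surfaces of infinite type are new, as is the uniform estimate \eqref{est}.

(ii) Every $q\not\equiv 0$ with finite area on $X_0$ occurs in Theorem \ref{main}: take $F=F(q)$ and $\psi_p=q|_{U_p}$. Hyperbolicity cannot be dropped, since on $\CC^*$ the residues at two double poles must agree up to sign. The case $P=\emptyset$ is the subject of \v{S}ari\'c's theorem, which we neither use nor reprove.

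(iii) Corollary \ref{double} contains a Strebel theorem for any infinite closed discrete set $P\subset\CC$. Choose a locally finite cell decomposition of $\CC$ with one $U_p$ in each face, and foliate each face by closed curves around its puncture. The transverse measure can be shrunk outside an arbitrarily thin neighborhood of the edges, so we may arrange (2). Any square-summable sequence of non-zero imaginary residues can then be prescribed.

\medskip

We follow Wolf (\cite{Wolf}) in viewing a quadratic differential as a harmonic map to a tree. As in \cite{GW1} and \cite{Sar1}, approximate solutions come from doubling the members of an exhaustion and applying the Hubbard--Masur theorem. The difficulty is to control these approximations. In \cite{GW1}, \cite{GW2}, and in the work \cite{DM} on more general targets, this is done by comparison with explicit models at finitely many punctures. No such model is available at an essential singularity, and infinitely many punctures require estimates that can be summed.

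We therefore estimate only the \emph{distance} $\delta$ between an approximate solution and the collapsing map of $F$. This function is subharmonic on each $U_p$, whatever $\psi_p$ may be, so its Dirichlet integral is controlled by $D$ and by the size of $\delta$ on the collars $A_p$. The main new ingredient is a Hardy inequality (Proposition \ref{hardy}) that bounds $\delta$ on all the collars at once. Such an inequality is false for ordinary functions on a surface without Green's function. It holds for $\delta$ because the cyclic cover of each cusp has a spectral gap, and because a leaf, having two ends, is shared by a bounded number of cusps.

\section{Preliminaries}

Throughout, $C$ denotes a constant that depends only on $h$, and $\|\cdot\|$ is the conformally invariant $L^2$-norm of $1$-forms on $X$. We write $f_+=\max(f,0)$.

\subsection{Measured foliations, leaf spaces}

\begin{defn}[Measured foliation]
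A \emph{measured foliation} $F$ is given, off a discrete set of singular points, by a smooth, closed, nowhere vanishing $1$-form $\omega_F$, defined locally up to sign. Near a singular point $\omega_F=\Im(\zeta^{(k-2)/2}d\zeta)$ in some smooth coordinate $\zeta$, where $k\ge3$. The $k$ \emph{prongs} divide a neighborhood of this point into $k$ \emph{sectors}.
\end{defn}

For a holomorphic quadratic differential $q\not\equiv0$ we have $\omega_q=\Im\sqrt q$ and $|\omega_q|^2=|q|$. A leaf is \emph{regular} if it does not run into a singular point; all but countably many leaves are regular. A \emph{transversal} is an arc transverse to the leaves. We allow it to pass through a singular point, from one sector to another.

On a simply connected surface, let $d_F(a,b)$ be the infimum of the transverse measures $\int|\omega_F|$ of paths from $a$ to $b$. The \emph{leaf space} $T_F$ is the associated metric space, and the \emph{collapsing map} $u_F$ is the quotient map. It is locally Lipschitz. If $q\equiv0$, then $T_q$ is a point. We use two standard facts (see \cite{Str}, \cite{FLP}, \cite{Kap}).

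\begin{itemize}
\item[(T1)] $T_F$ is an $\RR$-tree, regular leaves are properly embedded lines, and $u_F$ maps each transversal, with its transverse measure, isometrically onto a segment. In particular, every point of $T_F$ is interior to a segment.
\item[(T2)] If $q$ is lifted from a closed surface, then its flat metric is CAT(0), and $u_q$ maps each geodesic segment monotonically onto a segment. In particular, if $t\in T_q$ is not the image of a zero, then $u_q^{-1}(t)$ is a single regular leaf.
\end{itemize}
We also note a consequence of (T1).
\begin{itemize}
\item[(T3)] If two transversals have the same image in $T_F$, then a regular leaf $\ell$ through an interior point of the first also crosses the second.
\end{itemize}
Indeed, corresponding endpoints are at distance zero from each other and at positive distance from $\ell$, so they lie on the same side of $\ell$.

An isometry $\gamma$ of an $\RR$-tree has a \emph{characteristic set} $C_\gamma$. This is its fixed set if that is non-empty, and its axis otherwise. It is a closed subtree, and
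\begin{equation}\label{displ}
d(t,\gamma t)\ge2\,d(t,C_\gamma)\quad\text{for all }t.
\end{equation}
An axis lies in every $\gamma$-invariant subtree. A metric space that satisfies the four-point condition ($0$-hyperbolicity) embeds in a canonical $\RR$-tree, to which its isometries extend. For these facts see \cite{Chi}.

Isotopies and Whitehead moves do not change the leaf space, so the classical theorem takes the following form.

\begin{jthm}[Hubbard--Masur \cite{HM}]
A measured foliation $F$ on a closed Riemann surface $Z$ of genus at least two is equivalent to $F(q)$ for exactly one holomorphic quadratic differential $q$. The trees $T_q$ and $T_F$ are then $\pi_1(Z)$-equivariantly isometric.
\end{jthm}

\subsection{Distance functions}

The next lemma is all that we need from the theory of harmonic maps to trees (compare \cite{Wolf}).

\begin{lem}\label{dist}
Let $F$ and $G$ be measured foliations on a simply connected Riemann surface. Let $u$ and $v$ be their collapsing maps, followed by isometric embeddings into an $\RR$-tree $T$.
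\begin{itemize}
\item[(a)] Let $S\subset T$ be a closed subtree and $g=d(u,S)$. Then $dg=\pm\omega_F$ almost everywhere on $\{g>0\}$, and almost everywhere if $S$ is a point. Moreover $g$ is subharmonic wherever $F$ is induced by a holomorphic differential.
\item[(b)] Let $\delta=d(u,v)$. Near any point where $\delta>0$,
\begin{equation}\label{split}
\delta=d(u,t)+d(v,t)
\end{equation}
for a point $t$ separating the local images of $u$ and $v$. Another such $t$ changes the summands by constants. Almost everywhere,
\begin{equation}\label{pt}
\min_\pm|\omega_F\pm\omega_G|\le|d\delta|\le|\omega_F|+|\omega_G| .
\end{equation}
Moreover $\delta$ is subharmonic wherever both foliations are induced by holomorphic differentials.
\end{itemize}
\end{lem}

\begin{proof}
(a) Near a regular point write $\omega_F=d\eta$. By (T1), $g$ is a convex function of $\eta$, with slope $\pm1$ where it is positive. If $S$ is a point, then $g$ vanishes for at most one value of $\eta$. In the holomorphic case $\eta$ is harmonic, so $g$ is subharmonic off the zeros. Isolated points are removable for continuous subharmonic functions.

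(b) Where $\delta>0$, a small disk has two disjoint subtrees as its images, and any $t$ on the segment joining them gives \eqref{split}. Hence $d\delta=\pm\omega_F\pm\omega_G$ almost everywhere on $\{\delta>0\}$. For a fixed $t\in T$, the functions $d(u,t)$ and $d(v,t)$ agree on $\{\delta=0\}$. Their differentials therefore agree almost everywhere on that set, so $\omega_F=\pm\omega_G$ there. This proves \eqref{pt}. Finally, a continuous non-negative function that is subharmonic where it is positive is subharmonic.
\end{proof}

\subsection{Dirichlet potentials}

\begin{defn}[Dirichlet potential]
A continuous function $\delta\in W^{1,2}_{\rm loc}(X)$ is a \emph{Dirichlet potential} if there are compactly supported continuous functions $\delta_k\in W^{1,2}$ such that $\delta_k\to\delta$ locally uniformly and $\|d(\delta-\delta_k)\|\to0$.
\end{defn}

By Mazur's lemma, it suffices that $\delta_k\to\delta$ locally uniformly with $\|d\delta_k\|$ bounded, since one may then pass to convex combinations. If $X$ has no Green's function, then every continuous function with finite Dirichlet integral is a Dirichlet potential (see \cite{SN}).

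\begin{lem}\label{liou}
Let $g$ be a locally Lipschitz subharmonic function on $X$ with $0\le g\le\delta$, where $\delta$ is a Dirichlet potential. Then $g$ is constant.
\end{lem}

\begin{proof}
The function $\xi_k=(g-\delta+\delta_k)_+$ has compact support, so $\int\langle dg,d\xi_k\rangle\le0$. By the Cauchy--Schwarz inequality,
\[
\int_{\{\xi_k>0\}}|dg|^2\le\|d(\delta-\delta_k)\|^2\to0 .
\]
Since $\xi_k\to g$, we get $dg=0$ almost everywhere on $\{g>0\}$, and hence on $X$.
\end{proof}

\subsection{Structure at a puncture}

\begin{lem}\label{punct}
Let $p\in P$.
\begin{itemize}
\item[(a)] A non-negative, locally Lipschitz subharmonic function on $U_p$ is bounded near $p$ if and only if it has finite Dirichlet integral near $p$.
\item[(b)] Let $q$ and $\psi$ be holomorphic on $U_p$, with $\min_\pm|\sqrt q\pm\sqrt\psi|^2$ integrable near $p$. If one is meromorphic at $p$, then so is the other. In that case $\sqrt q-\sqrt\psi=O(|z|^{-1/2})\,dz$ for suitable branches, where $z$ is a coordinate centered at $p$.
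\end{itemize}
\end{lem}

\begin{proof}
(a) A bounded subharmonic function extends across $p$, and has locally finite Dirichlet integral by Caccioppoli's inequality. Conversely, suppose the Dirichlet integral is finite. The mean over the horocycle at height $y$ is a convex function of $y$ with square-integrable derivative near infinity, so it is non-increasing. The sub-mean value inequality on disks of radius $1/2$ then gives a bound.

(b) If $\psi$ is meromorphic, then $z^Nq$ is integrable near $p$ for some $N$, so $q$ is meromorphic. On the double cover $z=w^2$, the forms $\sqrt q\pm\sqrt\psi$ are meromorphic. One of them is comparable in size to their minimum. It is therefore square-integrable, and hence holomorphic at $w=0$.
\end{proof}

\section{Foliations on compact subsurfaces}

From here through \S5, we fix $X$, $P$ and $F$ as in Theorem \ref{main}.

\begin{defn}[Admissible subsurface]
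A compact connected subsurface $Y\subset X$ is \emph{admissible} if
\begin{itemize}
\item each boundary curve avoids the singular points and consists of finitely many arcs, alternately along leaves and transverse to them,
\item no component of $X\setminus Y$ is relatively compact, and
\item for each $p\in P$, either $Y\cap U_p=\emptyset$, or $U_p\setminus Y$ is a punctured disk with closure in $V_p$.
\end{itemize}
\end{defn}

Any compact set lies in the interior of an admissible subsurface. To see this, enlarge it to be connected, and add a long annulus $\{h\le y\le H\}$ in each of the finitely many $\overline{U}_p$ that it meets. Take a small smooth neighborhood and fill in the relatively compact complementary components. Then approximate the boundary by step curves.

The second condition makes $Y$ incompressible. Thus a component $\wt Y\subset\HH$ of its preimage is a universal cover, with stabilizer $\Gamma_Y\cong\pi_1(Y)$.

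\subsection{Doubling}

The following proposition solves a Dirichlet problem on $Y$ up to a small error. Reflection in step curves is used in \cite{Sar1}, and a quadrupling construction in \cite{Gup}. Here we also subdivide the boundary finely, in order to control the boundary values.

\begin{prop}\label{approx}
Let $Y$ be admissible and $s>0$. There are a holomorphic quadratic differential $q_Y\not\equiv0$ on the interior of $Y$, an $\RR$-tree $T$ with an isometric action of $\Gamma_Y$, and continuous equivariant maps $u,v:\wt Y\to T$ such that
\begin{itemize}
\item[(a)] on the interior of $\wt Y$, the maps $u$ and $v$ are the collapsing maps of $F(q_Y)$ and of the restriction of $F$, followed by isometric embeddings, and
\item[(b)] $d(u,v)\le s$ on $\partial\wt Y$.
\end{itemize}
\end{prop}

\begin{proof}
\textit{The closed surface.} Divide $\partial Y$ by $N>4$ \emph{marked points}, including all corners, into \emph{edges} of transverse measure at most $s$. Use an even number of edges on each boundary curve, and color them alternately red and blue. Take four copies of $Y$, indexed by $(\ZZ/2)^2$. Glue copies that differ in the first index along the red edges, and copies that differ in the second along the blue edges. The result is a closed surface $Z$ with $\chi(Z)=4\chi(Y)-N<0$.

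By Carath\'eodory's theorem, $Y$ is a bordered Riemann surface. Hence $Z$ has a conformal structure in which the two generators of $(\ZZ/2)^2$ act anticonformally. At a marked point, a chart is given by the square root of a boundary chart of $Y$.

The foliation extends by reflection to a foliation $\widehat F$ of $Z$. At a marked point where $Y$ occupies one, two or three quadrants of a flow box, $\widehat F$ is regular, has four prongs, or has six prongs. Thus $\widehat F$ is homeomorphic to a smooth measured foliation. The Hubbard--Masur theorem provides a differential $\widehat q$ on $Z$ and an equivariant isometry $T_{\widehat q}\cong T_{\widehat F}=:T$. Let $u,v:\wt Z\to T$ be the collapsing maps of $F(\widehat q)$ and $\widehat F$.

\textit{Symmetry.} By uniqueness, both reflections pull $\widehat q$ back to its complex conjugate. So the group $G$ of all lifts of elements of $(\ZZ/2)^2$ acts on both leaf spaces.

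We claim that the isometry between them is $G$-equivariant. Since $\pi_1(Z)$ is normal in $G$, it suffices to show that a $\pi_1(Z)$-equivariant isometry $j$ of $T_{\widehat q}$ is the identity. The argument is standard (see \cite{DDW}). The function $d(u,ju)$ is subharmonic on $Z$, hence constant. If the constant is positive, apply \eqref{split} at a zero of $\widehat q$. Each summand decreases into at most one of the $k\ge3$ sectors and increases into the others. Both therefore increase in some sector, a contradiction.

\textit{Proof of (a).} The quotient map $Z\to Y$ is a retraction onto one copy of $Y$. So $\wt Y$ embeds in $\wt Z$, and there is a retraction $\wt Z\to\wt Y$ that preserves both transverse measures of paths. Distances between interior points of $\wt Y$ can thus be computed with paths in $\wt Y$, and these can be pushed into the interior at arbitrarily small cost. We let $q_Y$ be the restriction of $\widehat q$.

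\textit{Proof of (b).} A marked point $m\in\partial\wt Y$ is fixed by a conformal involution $\rho\in G$, which fixes both $u(m)$ and $v(m)$. If these points were distinct, $\rho$ would fix a segment of $T$. By (T2) it would then preserve a regular leaf of $\widehat q$ and each of its sides. Since $\rho$ preserves orientation and has finite order, it would fix this leaf pointwise, which is impossible. Hence $u(m)=v(m)$.

An edge $e\subset\partial\wt Y$, with endpoints $m_1$ and $m_2$, lies on the fixed line of a reflection in $G$. This line is convex in the flat metric of $\widehat q$, so $e$ is a geodesic. By (T2), $u(e)=[u(m_1),u(m_2)]$. By (T1), $v(e)$ is the same segment, and it has length at most $s$.
\end{proof}

\subsection{Convergence of leaf spaces}

We shall need to know that a limit of collapsing maps does not fold. The next lemma is a version, for pairs of points, of the continuity of heights (compare \cite[\S24]{Str} and \cite{MS}). We include a proof, since our flat metrics may be incomplete.

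\begin{lem}\label{cont}
Let $\Omega_n$ be simply connected domains that exhaust the unit disk $\DD$. Let $q_n\not\equiv0$ be holomorphic quadratic differentials on $\Omega_n$ that converge locally uniformly to $q$. Then the pseudo-distances $d_n$ of $F(q_n)$ on $\Omega_n$ converge locally uniformly to the pseudo-distance $d_q$ of $F(q)$ on $\DD$.
\end{lem}

\begin{proof}
The $d_n$ are locally equi-Lipschitz, and any subsequential limit $d_\infty$ satisfies $d_\infty\le d_q$. We may thus assume $q\not\equiv0$. Since $d_\infty$ satisfies the four-point condition, it is induced by a $1$-Lipschitz map $j$ from $T_q$ to an $\RR$-tree.

A compact vertical arc of $q$ without zeros is a transversal for $F(q_n)$ when $n$ is large. By (T1), $j$ is isometric on its image. Any two points are joined by a finite chain of horizontal and vertical arcs. So every segment of $T_q$ is a finite union of segments on which $j$ is isometric. It therefore suffices to prove that $j$ is injective.

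Suppose $d_\infty(a,b)=0$. Choose $\Delta=\{|z|<r_0\}$, with $r_0<1$, containing $a$ and $b$. The subharmonic functions $f_n=d_n(a,\cdot)$ are bounded on $\overline\Delta$ by some $M$ independent of $n$. Join $a$ to $b$ by simple polygonal arcs $\alpha_n\subset\Omega_n$, transverse to $\partial\Delta$, of $q_n$-transverse measure $\epsilon_n\to0$. Then $f_n\le\epsilon_n$ on $\alpha_n$.

Each excursion $\alpha$ of $\alpha_n$ outside $\Delta$, together with an arc $J\subset\partial\Delta$, bounds a Jordan domain $R\subset\Omega_n\setminus\overline\Delta$. By the maximum principle,
\[
f_n(z)\le\epsilon_n+M\,\frac{\log|z|}{\log r_0}\qquad\text{on }\overline R .
\]
Fix $r\in(r_0,1)$ such that the circle $|z|=r$ is transverse to all the $\alpha_n$. The component of $R\cap\{|z|<r\}$ adjacent to $J$ is a Jordan domain. Replace $\alpha$ by the part of its boundary complementary to $J$. Doing so for every excursion gives a path from $a$ to $b$ in $\{|z|\le r\}$ on which
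\[
f_n\le\epsilon_n+M\log r/\log r_0 .
\]
The image of this path in $T_q$ contains $[u_q(a),u_q(b)]$, and $f_n\to d_\infty(a,\cdot)$ uniformly on $\{|z|\le r\}$. So $j$ maps this segment into a ball of radius $M\log r/\log r_0$. Letting $r\to1$ shows that $j$ is constant on the segment, and hence $u_q(a)=u_q(b)$.
\end{proof}

\section{A Hardy inequality at the cusps}

Let $Y$, $s$, $T$, $u$ and $v$ be as constructed in Proposition \ref{approx}, and put
\[
\delta=d(u,v),\qquad\varphi=(\delta-2s)_+ .
\]
These functions descend to $Y$. Since $\varphi$ vanishes near $\partial Y$, it extends by zero to a compactly supported Lipschitz function on $X$. The goal of this section is:

\begin{prop}\label{hardy}
We have
\[
\sum_{p\in P}\int_{A_p}\varphi^2\,dx\,dy\le C\big(\|d\varphi\|^2+D\big).
\]
\end{prop}

\subsection{The cyclic cover of a cusp}

A \emph{horoball} shall mean a component of the preimage in $\HH$ of some $U_p$. Let $\gamma_B$ generate the stabilizer of the horoball $B$. Let $\wt X_0\subset\HH$ be the preimage of $X_0$, and $dA$ the hyperbolic area form.

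\begin{lem}\label{cyclic}
Let $S_B=\wt X_0/\langle\gamma_B\rangle$. If $g$ is locally Lipschitz on $S_B$ and $\int_{S_B}g^2\,dA<\infty$, then
\[
\int_{S_B}g^2\,dA\le C\int_{S_B}|dg|^2 .
\]
\end{lem}

\begin{proof}
Put $L=16(h+1)^2$. Lift $g$ to $\wt X_0$. In the cusp coordinate of each horoball, extend it by
\[
\bar g(x,h+1+Lt)=(1-t)\,g(x,h+1-t)\qquad(0\le t\le1),
\]
and by zero for $t\ge1$. The extension is $\gamma_B$-invariant, and it is square-integrable for $dA$ on $\HH/\langle\gamma_B\rangle$.

At corresponding points, $|d\bar g|^2\le|dg|^2+2L^{-2}g^2$ in Euclidean norms. The change of variable has Jacobian $L$, and $dx\,dy\le(h+1)^2dA$ on the strips $h<y\le h+1$. Hence
\begin{equation}\label{ext}
\int_{\HH/\langle\gamma_B\rangle}|d\bar g|^2\le(1+L)\int_{S_B}|dg|^2+\frac18\int_{S_B}g^2\,dA .
\end{equation}

Hardy's inequality $\int_0^\infty f^2y^{-2}dy\le4\int_0^\infty f'^2dy$ holds for every locally Lipschitz $f$ whose left side is finite. Apply it on vertical lines in the cusp coordinate of $B$. This gives $\int\bar g^2\,dA\le4\int|d\bar g|^2$, and \eqref{ext} then yields the lemma with constant $8(1+L)$.
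\end{proof}

\subsection{Overlaps of characteristic sets}

Let $\mathcal B$ be the set of horoballs that meet $\wt Y$. Since $Y$ is admissible, each $B\in\mathcal B$ has $\gamma_B\in\Gamma_Y$ and contains a $\gamma_B$-invariant boundary line $L_B$ of $\wt Y$. The $\Gamma_Y$-orbits in $\mathcal B$ correspond to the punctures $p$ with $Y\cap U_p\ne\emptyset$. Let $C_B\subset T$ be the characteristic set of $\gamma_B$.

\begin{lem}\label{mult}
With countably many exceptions, a point of $T$ lies in $C_B$ for at most three $B\in\mathcal B$.
\end{lem}

\begin{proof}
We use the notation from the proof of Proposition \ref{approx}. Suppose $t$ is not the image under $u:\wt Z\to T$ of a zero or a marked point. By (T2), $\ell=u^{-1}(t)$ is a single regular leaf.

If $\gamma_B$ fixes $t$, then it preserves $\ell$. The stabilizer of $\ell$ in $\pi_1(Z)$ is cyclic, and the stabilizers of distinct horoballs intersect trivially. So this happens for at most one $B$.

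If $t$ is on the axis of $\gamma_B$, then $t$ lies in the invariant subtree $u(L_B)$, so $\ell$ meets $L_B$. It remains to show that $\ell$ meets $\partial\wt Y$ at most twice. The differential $\widehat q$ is real along each edge, and $\ell$ contains no marked point. So $\ell$ crosses perpendicularly any edge that it meets. It is therefore reversed by the reflection in that edge, and meets the fixed line of the reflection only once. As $\wt Y$ lies on one side of this line, the crossing is the first or the last point of $\ell\cap\wt Y$.
\end{proof}

\subsection{Proof of Proposition \ref{hardy}}

For $B\in\mathcal B$, let $\pi_B:T\to C_B$ be the nearest-point projection, and set
\[
g_B=\big(d(\pi_Bu,\pi_Bv)-2s\big)_+\le\varphi\qquad\text{on }\wt Y .
\]
Extended by zero, $g_B$ is a locally Lipschitz $\gamma_B$-invariant function on $\HH$.

The distance $d(\pi_Bu,\pi_Bv)$ is the length of $[u,v]\cap C_B$. So Lemma \ref{mult} gives $\sum_Bg_B\le3\delta$, and hence
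\begin{equation}\label{sum0}
\sum_Bg_B^2\le3\delta^2 .
\end{equation}
Next, $\pi_Bu$ is locally constant where $u\notin C_B$, and likewise for $v$. Thus, almost everywhere,
\[
|dg_B|\le\big(|\omega_{q_Y}|\,\mathbf 1_{\{u\in C_B\}}+|\omega_F|\,\mathbf 1_{\{v\in C_B\}}\big)\mathbf 1_{\{\varphi>0\}} .
\]
By \eqref{pt} we also have
\begin{equation}\label{qb}
|\omega_{q_Y}|\le|d\varphi|+|\omega_F|\qquad\text{almost everywhere on }\{\varphi>0\}.
\end{equation}
The preimage of a countable set under $u$ or $v$ has measure zero. So Lemma \ref{mult} gives
\begin{equation}\label{sum1}
\sum_B|dg_B|^2\le18\big(|d\varphi|^2+|\omega_F|^2\big)\qquad\text{almost everywhere.}
\end{equation}

Choose a horoball $B_p\in\mathcal B$ over each $p$ with $Y\cap U_p\neq\emptyset$, and write $g_p=g_{B_p}$ and $S_p=S_{B_p}$. The family $(g_B)$ is $\Gamma_Y$-equivariant, so unfolding gives
\[
\sum_p\int_{S_p}g_p^2\,dA=\int_{Y\cap X_0}\sum_Bg_B^2\,dA .
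\]
This is finite by \eqref{sum0} and the compactness of $Y$. We may therefore apply Lemma \ref{cyclic} to each $g_p$. Unfolding again and using \eqref{sum1},
\begin{equation}\label{sum2}
\sum_p\int_{S_p}g_p^2\,dA\le C\int_{Y\cap X_0}\sum_B|dg_B|^2\le C\big(\|d\varphi\|^2+D\big).
\end{equation}

It remains to compare $\varphi$ with $g_p$ on $A_p$, which we regard as a subset of $B_p/\langle\gamma_{B_p}\rangle$. Let $\sigma$ be the closed horocycle through $z\in A_p$. The triangle inequality and \eqref{displ} give, in Euclidean norms,
\[
\varphi(z)\le g_p(z)+\frac12\int_\sigma\big(|\omega_{q_Y}|+|\omega_F|\big)dx .
\]
If $\varphi>0$ on all of $\sigma$, we insert \eqref{qb}. If $\varphi$ vanishes somewhere on $\sigma$, then $\varphi(z)\le\int_\sigma|d\varphi|\,dx$ directly. In both cases, for almost every $\sigma$,
\[
\varphi(z)\le g_p(z)+\int_\sigma\big(|d\varphi|+|\omega_F|\big)dx .
\]
Squaring and integrating over $A_p$, we find
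\[
\int_{A_p}\varphi^2\,dx\,dy\le2(h+1)^2\int_{S_p}g_p^2\,dA+4\int_{A_p}\big(|d\varphi|^2+|\omega_F|^2\big).
\]
On the remaining collars $\varphi=0$. Summing over $p$ and applying \eqref{sum2} completes the proof. \qed

\section{Proof of Theorem \ref{main}}

\subsection{Uniqueness}

As in \cite{GW1}, we use the subharmonicity of the distance. Suppose $q_1$ and $q_2$ realize $F$, with collapsing maps $u_1,u_2:\HH\to T_F$. The function $d(u_1,u_2)$ is subharmonic on $X$, and it is at most the Dirichlet potential $d(u_1,u_F)+d(u_2,u_F)$. By Lemma \ref{liou} it is constant. Then \eqref{pt} gives $\omega_{q_1}=\pm\omega_{q_2}$ almost everywhere, so $q_1=q_2$.

\subsection{Existence}

The argument has three steps.
\begin{itemize}
\item \textit{Step 1.} We apply Proposition \ref{approx} along an exhaustion, and bound the distance functions uniformly.
\item \textit{Step 2.} We extract a limit $q$, together with a tree that contains both $T_q$ and $T_F$.
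\item \textit{Step 3.} We show that these two subtrees coincide.
\end{itemize}

\textit{Notation.} Let $U=\bigcup_pU_p$. Let $\theta$ be the cut-off function equal to $0$ outside $U$, to $y-h$ on each $A_p$, and to $1$ on each $V_p$.

\subsubsection{Step 1: A uniform bound}

Choose an exhaustion of $X$ by admissible subsurfaces $Y_n$, with lifts $\wt Y_n$ that exhaust $\HH$. Proposition \ref{approx} with $s=1/n$ gives differentials $q_n$ and maps $u_n,v_n:\wt Y_n\to T_n$. Let $\varphi_n=(d(u_n,v_n)-2/n)_+$, extended by zero to $X$.

\begin{lem}\label{bound}
For all $n$,
\[
\|d\varphi_n\|^2+\sum_p\int_{A_p}\varphi_n^2\,dx\,dy\le CD .
\]
\end{lem}

\begin{proof}
Let $O$ be the set of interior points of $Y_n$ where $d(u_n,v_n)>0$. By \eqref{split}, the differential of this distance on $O$ is a sum $\alpha+\beta$ of two globally defined $1$-forms. Locally they are the differentials of $d(u_n,t)$ and $d(v_n,t)$. By Lemma \ref{dist}(a), the first function is subharmonic on $O$, the second is subharmonic on $O\cap U$, and $|\beta|=|\omega_F|$.

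The function $\varphi_n\ge0$ has compact support in $O$, and $\theta\varphi_n$ vanishes outside $U$. Using a partition of unity, we obtain
\[
\int\langle d\varphi_n,\alpha\rangle\le0,\qquad\int\langle d(\theta\varphi_n),\beta\rangle\le0 .
\]
Since $1-\theta$ vanishes outside $X_0$, it follows that
\begin{align*}
\|d\varphi_n\|^2&=\int\langle d\varphi_n,\alpha+\beta\rangle\le\int\big\langle d\big((1-\theta)\varphi_n\big),\beta\big\rangle\\
&\le\sqrt D\,\Big(\|d\varphi_n\|+\Big(\sum_p\int_{A_p}\varphi_n^2\,dx\,dy\Big)^{1/2}\Big).
\end{align*}
By Proposition \ref{hardy}, the right side is at most $C\sqrt D\,(\|d\varphi_n\|+\sqrt D)$. Hence $\|d\varphi_n\|^2\le CD$. A second application of the proposition bounds the sum over the collars.
\end{proof}

\subsubsection{Step 2: Passing to the limit}

Since $P\neq\emptyset$, Lemma \ref{bound} and the Poincar\'e inequality bound $\varphi_n$ in $L^2$ on every compact set. The same then holds for $d(u_n,v_n)$.

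Fix $o\in\HH$. The non-negative subharmonic functions
\[
f_n=d(u_n,v_n(o))\le d(u_n,v_n)+d(v_n,v_n(o))
\]
are thus locally bounded in $L^2$. By Caccioppoli's inequality, $|q_n|=|df_n|^2$ is locally bounded in $L^1$. After passing to a subsequence, $q_n$ converges locally uniformly to a holomorphic quadratic differential $q$ on $X$. In particular, the maps $u_n$ and $v_n$ are locally equi-Lipschitz, and $d(u_n,v_n)$ is locally uniformly bounded.

Pull back the metric of $T_n$ by the map $u_n\sqcup v_n$ on $\wt Y_n\sqcup\wt Y_n$. By the Arzel\`a--Ascoli theorem, a subsequence of these pseudo-metrics converges locally uniformly on $\HH\sqcup\HH$. The limit satisfies the four-point condition. It is $\Gamma$-invariant, because the groups $\Gamma_{Y_n}$ exhaust $\Gamma$. We thus obtain an $\RR$-tree $T_\infty$ with a $\Gamma$-action, and two equivariant maps from $\HH$ to it.

On the first copy of $\HH$ the limit is $d_q$, by Lemma \ref{cont}. On the second it is $d_F$, since every compact path eventually lies in $\wt Y_n$. So $T_q$ and $T_F$ are invariant subtrees of $T_\infty$, and the two maps are $u_q$ and $u_F$. Moreover
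\[
\delta:=d(u_q,u_F)=\lim\varphi_n\qquad\text{locally uniformly.}
\]
By Lemma \ref{bound}, $\delta$ is a Dirichlet potential with $\|d\delta\|^2\le CD$. We fix convex combinations $\delta_k$ of the $\varphi_n$ such that $\delta_k\to\delta$ locally uniformly and $\|d(\delta-\delta_k)\|\to0$.

\subsubsection{Step 3: The two trees coincide}

We first show that no part of $F$ is lost in the limit. Closures are taken in $T_\infty$.

\begin{lem}\label{onto}
$T_F\subset\overline{T_q}$.
\end{lem}

\begin{proof}
The function $g=d(u_F,\overline{T_q})$ descends to $X$, and $0\le g\le\delta$. Suppose that $g\not\equiv0$.

\textit{(a) The Dirichlet integral of $g$ is finite.} By Lemma \ref{dist}(a), $g$ is subharmonic on $U$ and $|dg|\le|\omega_F|$. Put $\xi_n=(g-\delta+\varphi_n)_+$, so that $0\le\xi_n\le\varphi_n$ and $\xi_n\to g$. Let $I_n=\int_{\{\xi_n>0\}}\theta|dg|^2$, which is finite. The inequality $\int\langle d(\theta\xi_n),dg\rangle\le0$ gives
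\[
I_n\le\sqrt{I_n}\,\|d(\delta-\varphi_n)\|+\sqrt D\,\Big(\sum_p\int_{A_p}\varphi_n^2\,dx\,dy\Big)^{1/2}.
\]
By Lemma \ref{bound} the $I_n$ are bounded, so $\int\theta|dg|^2<\infty$ by Fatou's lemma. Also $\int_{X_0}|dg|^2\le D$. This proves (a).

\textit{(b) There is a closed leaf in $\{g>0\}$.} Choose a short transversal $J$, free of singular points, along which $g$ increases from $c_0>0$ to $c_1>c_0$. For all but countably many $c\in(c_0,c_1)$, the leaf $\ell_c$ through the point of $J$ where $g=c$ is regular. The set $\{g=c\}$ meets each flow box, and each sector at a singular point, in at most two plaques. So $\ell_c$ is properly embedded in $X$.

Suppose that none of these leaves is compact. For large $k$ we have $\delta-\delta_k\le c_0/2$ on $J$. On the other hand $\delta-\delta_k\ge c_0$ at the points of $\ell_c$ outside the support of $\delta_k$. The coarea formula gives
\[
\|d(\delta-\delta_k)\|\,\|dg\|\ge\int_{c_0}^{c_1}\Big(\int_{\ell_c}|d(\delta-\delta_k)|\Big)dc\ge\frac{c_0(c_1-c_0)}2 .
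\]
By (a), the left side tends to zero. Hence some $\ell=\ell_c$ is a closed leaf.

\textit{(c) This leaf cuts off an annular end.} Let $\tilde\ell$ be a lift of $\ell$, and let $H$ be the side of $\tilde\ell$ into which $g$ increases. The leaves near $\ell$ are closed. So every $z\in H$ is separated from $\tilde\ell$ by a parallel leaf $\tilde\ell'$ on which $g>c$. The segment from $u_F(\tilde\ell)$ to $u_F(z)$ passes through $u_F(\tilde\ell')$, and the distance to a subtree is convex along segments. Hence $g(z)>c$.

Thus $H$ is a component of $\{g>c\}$ in $\HH$. Its stabilizer is that of $\tilde\ell$, which is infinite cyclic. Its image $W$ is therefore an annular component of $X\setminus\ell$, on which $\delta\ge g>c$.

\textit{(d) No such end exists.} The functions $\delta-\delta_k$ tend to zero uniformly on $\ell$, and exceed $c$ near the other end of $W$. If $W$ had finite modulus, their Dirichlet integrals would be bounded away from zero. So $W$ is a punctured disk, and by hypothesis (3) its puncture $p$ belongs to $P$.

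Near $p$ we have $|\psi_p|=|dg|^2$, which is integrable by (a). So $\psi_p$ has at most a simple pole, and $F$ has at least one prong at $p$. The Euler--Poincar\'e formula for the disk $W\cup\{p\}$, whose boundary is a leaf, reads
\[
\sum_i(2-k_i)=2,
\]
where the $k_i$ are the numbers of prongs. The point $p$ contributes at most $1$ and every other term is negative. This is a contradiction.
\end{proof}

In particular $T_q$ is not a point, so $q\not\equiv0$. The function $d(u_q,\overline{T_F})$ is subharmonic and at most $\delta$, so it is constant by Lemma \ref{liou}. Where it is positive its differential is $\pm\omega_q$, so the constant is zero. Hence $\overline{T_q}=\overline{T_F}$.

An interior point of a segment in the closure of a subtree belongs to the subtree itself. By (T1), every point of $T_q$ or $T_F$ is interior to a segment. Therefore $T_q=T_F$, and $q$ realizes $F$.

Finally, \eqref{pt} gives
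\[
\int_X\min_\pm|\omega_q\pm\omega_F|^2\le\|d\delta\|^2\le CD .
\]
On $U_p$ the integrand equals $\min_\pm|\sqrt q\pm\sqrt{\psi_p}|^2$, and on $X_0$ we have $|q|\le2|\omega_F|^2+2|d\delta|^2$. This proves \eqref{est}, and completes the proof of Theorem \ref{main}. \qed

\section{Proofs of the corollaries}

\subsection{Surfaces of finite type}

\begin{proof}[Proof of Corollary \ref{finite}]
For $h$ large, hypothesis (1) of Theorem \ref{main} holds, and (2) and (3) are automatic. For any $q$ and any equivariant isometry $\iota$, the function $d(\iota\circ u_q,u_F)$ is subharmonic on each $U_p$. By Lemma \ref{punct}(a), it is bounded exactly when its Dirichlet integral is finite. Since $X$ has no Green's function, this holds exactly when it is a Dirichlet potential. So existence and uniqueness follow from Theorem \ref{main}.

The assertions about singularities follow from \eqref{est} and Lemma \ref{punct}(b). Lastly, $q$ realizes $f^*F(q')$ if and only if an equivariant isometry of $T_q$ onto $T_{q'}$ puts $u_q$ at bounded distance from $u_{q'}\circ\tilde f$. This condition is symmetric, so $f$ and $f^{-1}$ induce mutually inverse maps.
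\end{proof}

\subsection{Infinitely many double poles}

\begin{proof}[Proof of Corollary \ref{double}]
With $z=e^{2\pi i\tau}$, let $\psi_p=a_p^2z^{-2}dz^2=-4\pi^2a_p^2\,d\tau^2$. Its foliation is given by the form $2\pi(\Re a_p\,dx-\Im a_p\,dy)$.

\textit{Necessity.} Write $q=Q(\tau)\,d\tau^2$ on $U_p$. The mean of $Q$ over each horocycle is $-4\pi^2a_p^2$. Hence $4\pi^2\sum_p|a_p|^2\le\sum_p\int_{A_p}|q|<\infty$.

\textit{Existence.} Let $\kappa(y)$ be a smooth function with values in $[0,1]$, equal to $0$ near $y=h$ and to $1$ for $y\ge h+1$. On $U_p$, according to the type of the center, replace $\omega_F$ by
\[
2\pi\big(\Re a_p\,dx-\kappa\,\Im a_p\,dy\big)\qquad\text{or}\qquad\big((1-\kappa)\lambda_p+2\pi\kappa|a_p|\big)\,dy .
\]
The new foliation $F'$ is obtained from $F$ by an isotopy that rotates or moves the horocycles. So $T_{F'}$ is equivariantly isometric to $T_F$. Moreover $F'=F(\psi_p)$ for $y>h+1$.

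Since $\lambda_p^2=\int_{A_p}|\omega_F|^2$, the Dirichlet integral of $F'$ outside the sets $\{y>h+2\}$ is at most $C(D+\sum_p|a_p|^2)$. Theorem \ref{main} thus applies to $F'$, with $h+1$ in place of $h$. By \eqref{est} and Lemma \ref{punct}(b), the resulting differential has the required properties.

\textit{Uniqueness.} Let $q_1$ and $q_2$ be two solutions, with collapsing maps $u_1,u_2:\HH\to T_F$. The function $g=d(u_1,u_2)$ is subharmonic on $X$, and $\int_{X_0}|dg|^2<\infty$ by \eqref{pt}. We claim that $g$ is bounded near each $p\in P$. Let $B$ be a horoball over $p$. Recall that near $p$ each $q_i$ equals $a_p^2\zeta^{-2}d\zeta^2$ in a suitable coordinate $\zeta$ (see \cite{Str}).

If $\Re a_p>0$, then each $u_i$ maps the part of $B$ where $y$ is large to the axis of $\gamma_B$. In an arclength parameter on this axis, both maps equal $2\pi(x\Re a_p-y\Im a_p)+O(1)$. The claim follows in this case.

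If $\Re a_p=0$, then each $u_i$ maps that part of $B$ into a ray fixed by $\gamma_B$, with arclength parameter $2\pi|a_p|y+O(1)$. It suffices to see that the two rays eventually coincide. Otherwise $\gamma_B$ fixes a whole line. By (T3), all but countably many points of this line are images of $\gamma_B$-invariant leaves of $q_1$. These give homotopic closed leaves in $\HH/\langle\gamma_B\rangle$, and any two of them bound a flat cylinder (see \cite{Str}). So $\HH/\langle\gamma_B\rangle$ contains a bi-infinite flat cylinder, which is impossible for a punctured disk. This proves the claim.

It follows that $g$ extends subharmonically across each $p$. Let $\bar g$ equal $g$ on $X_0$, and the harmonic extension of $g|_{\partial V_p}$ on each disk $V_p\cup\{p\}$. Then $g\le\bar g$.

To estimate $\bar g$, subtract from $g$ its mean over $A_p$, reflect across $\partial V_p$, cut off, and add back the mean. Comparing with this function, the Dirichlet principle and the Poincar\'e inequality give
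\[
\int_{V_p}|d\bar g|^2\le C\int_{A_p}|dg|^2 .
\]
Thus $\bar g$ has finite Dirichlet integral. Since $X$ has no Green's function, $\bar g$ is a Dirichlet potential. By Lemma \ref{liou}, $g$ is constant, and \eqref{pt} gives $q_1=q_2$.
\end{proof}

\end{document}
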